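\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\newcommand{\tg}{\widetilde g}
\newcommand{\tu}{\widetilde u}
\newcommand{\tA}{\widetilde A}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Iso}{Iso}

\title[Generic uniqueness for the damped wave equation]
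{One spectrum determines a generic damping and the potential in the linear damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that the Dirichlet spectrum of the one-dimensional damped wave operator determines a Baire generic damping term, up to reflection, among all square integrable dampings. For such a damping the same spectrum also determines the potential, which may be any H\"older continuous function. No symmetry or smallness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a string of unit length with fixed ends, whose displacement satisfies
\[
y_{tt}+2a(x)y_t=y_{xx}+b(x)y,\qquad y(0,t)=y(1,t)=0.
\]
We call $a$ the damping and $b$ the potential. Solutions of the form $\E^{\lambda t}u(x)$ lead to the eigenvalue problem
\begin{align}
&u''=(\lambda^2+2\lambda a-b)u,\qquad x\in(0,1),\label{eq}\\
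&u(0)=u(1)=0.\label{bc}
\end{align}
Cox and Zuazua \cite{CZ} studied its spectrum through the zeros of an entire function. Borisov and Freitas \cite{BF} found the complete asymptotics of the eigenvalues and asked which dampings produce a given spectrum. They showed that, for known $b$, a constant damping is recognized by its spectrum. This led them to expect much more rigidity than in the Sturm--Liouville problem, where every Dirichlet spectrum is shared by an infinite-dimensional family of potentials \cite{PT}. Cox and Embree \cite{CE} then obtained uniqueness for dampings that are even about the midpoint, and Bao, Xu and Zhai \cite{BXZ} gave a numerical reconstruction based on trace formulas. The known results that recover both coefficients of a pencil such as \eqref{eq} use more data: a second spectrum, norming constants or a Weyl function \cite{GG,BY,HP,Pr}. Pivovarchik \cite{Pi} recovers a potential from one spectrum, but in a problem with the spectral parameter in the boundary condition. We know of no earlier result in which the Dirichlet spectrum alone determines a damping without symmetry.

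We prove that this is in fact the typical situation. A generic damping, in the sense of Baire, is determined up to reflection by the spectrum of \eqref{eq}, \eqref{bc}, and the competing damping may be any function in $L^2$. Moreover, the potential need not be known, since the same spectrum determines it too (Theorems~\ref{th1} and~\ref{th2}). Thus a generic damping removes all the non-uniqueness of the Sturm--Liouville problem except for the reflection.

The idea is the following. Suppose that every damping in some open set has a nontrivial isospectral partner. If we add a small, rapidly oscillating term to the damping, the partner must reproduce its effect on the spectrum, and it has the same amount of $L^2$ norm to spend. This gives inequalities between the two dampings, but not equalities, because the partner can put unused norm near an endpoint. We close this gap in two steps. First, perturbations concentrated at the endpoints force the primitive of the odd part of the partner to have zeros accumulating at $0$. Second, each such zero $z$ makes a correlation at distance $z$ visible in the spectrum. These correlations carry equality from the endpoint through the whole interval.

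Several of the tools are classical. The reduction of \eqref{eq} to a Dirac system is standard, see \cite{GH,HP}, and the determinant expansion of Section~\ref{sec3} goes back to Jost and Pais \cite{JP}. The combination of oscillating perturbations with Baire's theorem is familiar from differential inclusions \cite{DS}. The positivity of what is lost in a weak limit is the idea behind Tartar's $H$-measures \cite{Ta}.

The results are stated in Section~\ref{sec2}. Sections~\ref{sec3} and~\ref{sec4} describe the characteristic function for large real $\lambda$ and under oscillating perturbations. Section~\ref{sec5} treats the endpoints. We recover the damping in Section~\ref{sec6} and the potential in Section~\ref{sec7}.

\section{Notation and results}\label{sec2}

Dampings and potentials are real. We write $\la f\ra=\int_0^1f\di x$ and $f^*(x)=\overline{f(1-x)}$, and $\|f\|$ is the norm in $L^2=L^2(0,1)$. Let $s(x,\lambda)$ solve \eqref{eq} with $s(0)=0$, $s'(0)=1$, and put $\gamma_{a,b}(\lambda)=s(1,\lambda)$. The \emph{spectrum of $(a,b)$} is the set of zeros of $\gamma_{a,b}$, counted with multiplicity. The pairs $(a,b)$ and $(a^*,b^*)$ always have the same spectrum.

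\begin{theorem}\label{th1}
Let $2\leqslant p<\infty$, and let $X$ be $L^p(0,1)$ or the cone of non-negative functions in it. There is a dense $G_\delta$ set $\mathcal G\subset X$ with the following property. Let $a\in\mathcal G$, $\ta\in L^2$, and let $b,\tb$ be H\"older continuous on $[0,1]$. If $(a,b)$ and $(\ta,\tb)$ have the same spectrum, then
\[
(\ta,\tb)=(a,b)\qquad\text{or}\qquad(\ta,\tb)=(a^*,b^*).
\]
\end{theorem}

For continuous or uniformly bounded dampings we need to know one number about the potential.

\begin{theorem}\label{th2}
Let $X$ be one of the following: the space $\{a\in C[0,1]:a(0)=a(1)\}$ with the uniform norm; the cone of non-negative functions in it; the set $\{a\in L^2:a_-\leqslant a\leqslant a_+\}$ with the $L^2$ metric, where $a_-<a_+$ are constants. Then the assertion of Theorem~\ref{th1} holds for potentials satisfying
\begin{equation}\label{ends}
b(0)+b(1)=\tb(0)+\tb(1).
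\end{equation}
\end{theorem}

Condition \eqref{ends} is automatic when the potential is known, as in \cite{BF}. Let $\Iso_b(a)$ be the set of all $\ta\in L^2$ such that $(\ta,b)$ and $(a,b)$ have the same spectrum.

\begin{corollary}\label{cor}
Let $b$ be H\"older continuous, and let $X$ and $\mathcal G$ be as in either theorem.
\begin{enumerate}
\item For $a\in\mathcal G$, the set $\Iso_b(a)$ is $\{a,a^*\}$ if $b=b^*$, and $\{a\}$ otherwise.
\item For every $a\in L^2$, the set $\Iso_b(a)$ is compact in $L^2$.
\item For every $\delta>0$, the dampings $a$ such that $\Iso_b(a)$ lies in the open $\delta$-neighbourhood of $\{a,a^*\}$ in $L^2$ form an open dense subset of $X$.
\end{enumerate}
\end{corollary}

Some restriction on $a$ is necessary in both theorems: a constant damping does not distinguish potentials with the same Sturm--Liouville spectrum. Generic elements of $X$ are not differentiable, and we make no claim about genericity in $C^\infty[0,1]$. Part (3) of the corollary does apply to a dense set of smooth dampings in $X$.

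We now fix the language used in the proofs. To a damping $a$ we attach
\[
A(x)=\int_0^xa\di t,\quad A_*(x)=\int_0^xa^*\di t,\quad E=\frac{A+A_*}2,\quad D=\frac{A-A_*}2.
\]
Objects attached to $\ta$ carry a tilde. Every H\"older function belongs to one of the increasing compact subsets of $C[0,1]$
\[
\cP_n=\{b:\ |b|\leqslant n,\ |b(x)-b(y)|\leqslant n|x-y|^{1/n}\}.
\]
Until the final proofs $n$ is fixed. We treat the two theorems together, and refer to their settings as Case~I and Case~II. We call $\ta\in L^2$ a \emph{partner} of $a\in L^2$ if $(a,b)$ and $(\ta,\tb)$ have the same spectrum for some $b,\tb\in\cP_n$, which in Case~II must satisfy \eqref{ends}. If $\ta$ is a partner of $a$, so is $\ta^*$.

A \emph{box} is a set $\{a\in L^2:|a-a_0|\leqslant w\}$, where $a_0$ and $w$ are Lipschitz, $w>0$ on $[0,1]$, $a_0(0)=a_0(1)$ and $w(0)=w(1)$. Its \emph{centre} is $a_0$ and its \emph{height} is $w(0)$. A closed set $F\subset L^2$ is \emph{thick} if it contains boxes of arbitrarily large height (Case~I), or at least one box (Case~II). A property holds for \emph{generic} $a$ if it holds outside a countable union of closed subsets of $L^2$, none of which is thick.

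\begin{lemma}\label{lm:box}
If $F\subset L^2$ is closed and $F\cap X$ has an interior point in $X$, then $F$ is thick. Hence a generic property holds on a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
The interior contains a Lipschitz function $a_1$ with $a_1(0)=a_1(1)$ which satisfies strictly the inequalities defining $X$, if there are any. In Case~II, $F$ then contains the box with $a_0=a_1$ and a small constant $w$. For continuous dampings this follows by taking the $L^2$ closure of a uniform ball. In Case~I take $a_0=a_1+\psi$ and $w=r+\psi$. Here $r>0$ is small, and $\psi\geqslant0$ is Lipschitz, small in $L^p$, and has an arbitrarily large common value at $0$ and $1$. The last assertion is Baire's theorem.
\end{proof}

\section{Asymptotics of the characteristic function}\label{sec3}

Here we extract from the spectrum two quantities that describe the damping at small scales. For $\lambda\neq0$ put $q=a-b/(2\lambda)$, $v_1=\lambda s+s'$ and $v_2=\lambda s-s'$. Then
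\begin{equation}\label{sys}
v_1'=(\lambda+q)v_1+qv_2,\qquad v_2'=-(\lambda+q)v_2-qv_1,
\end{equation}
with $v(0)=(1,-1)$ and $2\lambda\gamma_{a,b}(\lambda)=v_1(1)+v_2(1)$. In particular, $\gamma_{a,b}$ has exponential type. We shall often use the following consequence of the Gronwall and Arzel\`a--Ascoli theorems: if the coefficients of a linear system converge weakly in $L^2$, then its solutions with given initial data converge uniformly.

Extending $a$ to an even $2$-periodic function, define
\begin{align*}
\omega_a(z)&=\frac14\int_{-1}^1|a(x+z)-a(x)|^2\di x,\\
I_a(\lambda)&=\int_0^1\E^{-2\lambda z}\big[\omega_a(z)+4\lambda\big(D(z)^2+E(z)^2\big)\big]\di z.
\end{align*}
It will be essential that every term in $I_a$ is non-negative.

\begin{lemma}\label{lm:exp}
Let $L_\pm(\lambda)=\ln\big(\lambda\gamma_{a,b}(\pm\lambda)/\sinh\lambda\big)$. As $\lambda\to+\infty$,
\begin{align}
L_+-L_-&=2\la a\ra-8\lambda\int_0^1\E^{-2\lambda z}E(z)\di z+\Odr(\lambda^{-3/2}),\label{odd}\\
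L_++L_-&=-\frac{\la a^2+b\ra}{\lambda}+2I_a(\lambda)+\frac{b(0)+b(1)}{2\lambda^2}+o(\lambda^{-2}),\label{even}
\end{align}
uniformly for $b\in\cP_n$ and for $a$ in a compact subset of $L^2$.
\end{lemma}

\begin{proof}
The Dirichlet Green function of $-\partial_x^2+\lambda^2$, multiplied by $2\lambda$, is the symmetric kernel
\[
K(x,y)=\E^{-\lambda(y-x)}\frac{(1-\E^{-2\lambda x})(1-\E^{-2\lambda(1-y)})}{1-\E^{-2\lambda}},\qquad x\leqslant y.
\]
It satisfies $0\leqslant K\leqslant\E^{-\lambda|x-y|}$. Put $q_\pm=\pm a-b/(2\lambda)$ and
\[
t_j(q)=\int_{(0,1)^j}K(x_1,x_2)\cdots K(x_j,x_1)\,q(x_1)\cdots q(x_j)\di x.
\]
By Schur's test, the operator with kernel $|q(x)|^{1/2}K(x,y)|q(y)|^{1/2}$ has norm at most $\theta=\sup_x\int_0^1\E^{-\lambda|x-y|}|q(y)|\di y$. The square of its Hilbert--Schmidt norm is at most $\|q\|^2/\lambda$. Hence
\[
|t_j(q)|\leqslant\theta^{j-2}\|q\|^2/\lambda,\qquad j\geqslant2.
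\]
Approximation by bounded functions shows that $\theta=o(\lambda^{-1/2})$ uniformly on compact subsets of $L^2$. For large $\lambda$ we have the classical expansion
\[
L_\pm=\sum_{j\geqslant1}\frac{(-1)^{j-1}}{j}\,t_j(q_\pm).
\]
Indeed, replace $q$ by $\tau q$ with $0\leqslant\tau\leqslant1$. The $\tau$-derivative of $\ln\gamma$ is the integral of $2\lambda q$ against the diagonal of the perturbed Green function. Expand the latter in its Neumann series and integrate in $\tau$.

The terms with $j\geqslant4$ contribute $o(\lambda^{-2})$. The terms of $t_2$ that are linear and quadratic in $b$ are $\Odr(\lambda^{-2})$ and $\Odr(\lambda^{-3})$, respectively, and the linear ones cancel in $L_++L_-$. Also $t_3(q_\pm)=\pm t_3(a)+\Odr(\lambda^{-3})$ and $t_3(a)=\Odr(\lambda^{-3/2})$. Therefore
\[
L_+-L_-=2t_1(a)+\Odr(\lambda^{-3/2}),\qquad L_++L_-=-\frac{t_1(b)}\lambda-t_2(a)+o(\lambda^{-2}).
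\]
Up to errors $\Odr(\E^{-2\lambda})$,
\begin{align*}
t_1(a)&=\la a\ra-\int_0^1\E^{-2\lambda z}(a+a^*)\di z,\\
t_2(a)&=2\iint_{x<y}a(x)a(y)\Big(\E^{-2\lambda(y-x)}-2\E^{-2\lambda y}-2\E^{-2\lambda(1-x)}\\
&\hspace{4.5cm}+\E^{-2\lambda(x+y)}+\E^{-2\lambda(2-x-y)}\Big)\di x\di y\\
&=2\int_0^1\E^{-2\lambda z}\Big[\frac12\int_{-1}^1a(x+z)a(x)\di x-(A^2+A_*^2)'(z)\Big]\di z\\
&=\frac{\|a\|^2}{\lambda}-2I_a(\lambda).
\end{align*}
The first formula gives \eqref{odd} after an integration by parts. Applied to $b$, it gives $t_1(b)=\la b\ra-(b(0)+b(1))/(2\lambda)+o(\lambda^{-1})$, and \eqref{even} follows.
\end{proof}

The two invariants in the next lemma were found in \cite{BF} for smooth coefficients.

\begin{lemma}\label{lm:comp}
If $(a,b)$ and $(\ta,\tb)$ have the same spectrum, with $b,\tb\in\cP_n$, then
\begin{equation}\label{inv}
\gamma_{a,b}=\gamma_{\ta,\tb},\qquad\la a\ra=\la\ta\ra,\qquad\la a^2+b\ra=\la\ta^2+\tb\ra.
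\end{equation}
If $a_j\to a$ weakly in $L^2$ and $\ta_j$ is a partner of $a_j$, then a subsequence of $\ta_j$ converges weakly to a partner of $a$. If $a_j\to a$ strongly, this subsequence converges strongly.
\end{lemma}

\begin{proof}
By Hadamard's theorem $\gamma_{\ta,\tb}=c\E^{c'\lambda}\gamma_{a,b}$. Since $\omega_a(z)\to0$ and $D^2+E^2=o(z)$ as $z\to0$, we have $\lambda I_a(\lambda)\to0$. Thus $L_\pm\to\pm\la a\ra$, which forces $c'=0$ and $c=\E^{\la\ta-a\ra}=\E^{\la a-\ta\ra}$. This proves the first two identities, and \eqref{even} gives the third.

By \eqref{inv} the sequence $\ta_j$ is bounded. Pass to a subsequence along which $\ta_j\to\ta$ weakly and the potentials converge uniformly. The characteristic functions converge, so $\ta$ is a partner of $a$. If $\|a_j\|\to\|a\|$, then \eqref{inv} gives $\|\ta_j\|\to\|\ta\|$.
\end{proof}

In particular, the partners of the elements of a compact set form a compact set.

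\section{Oscillating perturbations of the damping}\label{sec4}

In this section we find what the spectrum sees of a rapidly oscillating term in the damping. For a complex function $g\in L^2$ consider the system
\begin{equation}\label{zs}
u_1'=(\mu+a)u_1+gu_2,\qquad u_2'=-(\mu+a)u_2-\overline gu_1.
\end{equation}
Let $\Gamma_{a,g}(\mu)=u_1(1)+u_2(1)$, where $u(0)=(1,-1)$.

This system arises as follows. Let $N\to\infty$ through $2\pi\mathbb Z$. Suppose that $a_N\to a$ and $a_N\E^{-2\iu Nx}\to g$ weakly in $L^2$, and that $b_N\in\cP_n$. Put $\lambda=\mu+\iu N$ in \eqref{sys} and substitute
\begin{equation}\label{demod}
v_1=\E^{\iu Nx}u_1,\qquad v_2=\E^{-\iu Nx}u_2.
\end{equation}
The coefficients of the resulting system converge weakly to those of \eqref{zs}. Hence
\begin{equation}\label{limit}
2(\mu+\iu N)\gamma_{a_N,b_N}(\mu+\iu N)\to\Gamma_{a,g}(\mu).
\end{equation}

Extend $A$ to $\R$ by $A(x+1)=A(x)+\la a\ra$. Let $G$ be the extension of $g$ with $G(x+1)=-G(x)$, and define the continuous functions
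\[
B_\pm(z)=\int_0^1G(x+z)\overline{G(x)}\,\E^{\pm2(A(x+z)-A(x))}\di x.
\]

\begin{lemma}\label{lm:ker}
Let $\alpha=\la a\ra$. There is a unique $\kappa\in L^2$ such that
\[
\Gamma_{a,g}(\mu)=\E^{\mu+\alpha}-\E^{-\mu-\alpha}-\int_0^1\kappa(z)\E^{\mu(1-2z)}\di z.
\]
The functions $k_-=\E^{-\alpha}\kappa$ and $k_+=\E^{\alpha}\kappa^*$ satisfy
\begin{equation}\label{kpm}
k_\pm=\E^{\pm2A}g+\E^{\pm2A_*}g^*\mp B_\pm+r_\pm,\qquad|r_\pm(z)|\leqslant C\sqrt z\,\|g\|^3,
\end{equation}
where $C$ depends only on upper bounds for $\|a\|$ and $\|g\|$.
\end{lemma}

\begin{proof}
Put $u_1=\E^{\mu x+A}y_1$, $u_2=\E^{-\mu x-A}y_2$, $p_-=g\E^{-2A}$ and $p_+=\overline g\E^{2A}$. Then $y_1'=p_-\E^{-2\mu x}y_2$ and $y_2'=-p_+\E^{2\mu x}y_1$. Iteration gives
\begin{align*}
y_1(1)&=1-\int_0^1\Big(p_-(z)+\int_0^{1-z}p_-(x+z)p_+(x)\di x+\dots\Big)\E^{-2\mu z}\di z,\\
y_2(1)&=-1-\int_0^1\Big(p_+(z)-\int_0^{1-z}p_+(x+z)p_-(x)\di x+\dots\Big)\E^{2\mu z}\di z.
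\end{align*}
Up to sign, the $j$-th term in either bracket is the integral of a product of $j$ factors $p_\pm(x_i)$ over
\[
0<x_1<\dots<x_j<1,\qquad x_j-x_{j-1}+\dots\pm x_1=z.
\]
Let $f=\max|p_\pm|$. We claim that for $j\geqslant3$ this term is at most
\[
\sqrt{\min(z,1-z)}\,\|f\|^j/(j-3)!
\]
in absolute value. To get the factor $\sqrt z$, apply the Cauchy--Schwarz inequality to the two factors with arguments $x_{j-1},x_j$, whose difference is fixed by the other variables. Then use $0\leqslant x_{j-2}-x_{j-3}\leqslant z$, where $x_0=0$. To get $\sqrt{1-z}$, apply it to the factors with arguments $x_1,x_2$ and use $x_j\geqslant z$. In both cases the remaining $j-3$ ordered variables contribute at most $\|f\|^{j-3}/(j-3)!$.

Now insert the two series into $\Gamma_{a,g}=\E^{\mu+\alpha}y_1(1)+\E^{-\mu-\alpha}y_2(1)$, replace $z$ by $1-z$ in the second, and use $A_*(z)=\alpha-A(1-z)$. The terms with $j=1$ give the first two terms in \eqref{kpm}. The two terms with $j=2$ give the parts $x<1-z$ and $x>1-z$ of the integral $B_\pm$. The rest is $r_\pm$.
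\end{proof}

A \emph{configuration} is a triple $(a,\ta,z)$, where $\ta$ is a partner of $a$, $0\leqslant z\leqslant1/2$, and
\[
A(z)=A_*(z)=\tA(z)=\tA_*(z).
\]
The choice $z=0$ is always allowed. We give configurations the metric of uniform convergence of $A$ and $\tA$ on $[0,1]$, together with convergence of $z$. Weak convergence of $a$ in $L^2$ implies uniform convergence of $A$. Put
\begin{align*}
W_{a,z}(x)&=2\cosh2\big(A(x+z)-A(x)-E(z)\big),\\
\Theta_{a,z}(g)&=\int_0^1W_{a,z}(x)\,G(x+z)\overline{G(x)}\di x.
\end{align*}

\begin{lemma}\label{lm:corr}
If $(a,\ta,z)$ is a configuration and $\Gamma_{a,g}=\Gamma_{\ta,\tg}$, then $k_\pm=\widetilde k_\pm$ and
\[
\|g\|=\|\tg\|,\qquad|\Theta_{a,z}(g)-\Theta_{\ta,z}(\tg)|\leqslant C\|g\|^3.
\]
Here $C$ depends only on upper bounds for $\|a\|$, $\|\ta\|$ and $\|g\|$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{inv} and Lemma~\ref{lm:ker}. Let $E_0=E(z)=\tE(z)$. In $\E^{2E_0}k_--\E^{-2E_0}k_+$ the terms linear in $g$ are
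\[
-2g\sinh2(A-E_0)-2g^*\sinh2(A_*-E_0).
\]
On $(z,z+r)$ both hyperbolic sines are $\Odr(\sqrt r)$, so the mean of this expression over that interval tends to zero with $r$. The mean of the quadratic terms tends to $\Theta_{a,z}(g)$. The same holds for $\ta$ and $\tg$. Thus
\[
|\Theta_{a,z}(g)-\Theta_{\ta,z}(\tg)|\leqslant C\sqrt z\,(\|g\|^3+\|\tg\|^3).
\]
This also applies to the configuration $(a,\ta,0)$, and $\Theta_{a,0}(g)=2\|g\|^2$. Hence $\|g\|=\|\tg\|$, and the lemma follows.
\end{proof}

For a set $\cB$ of configurations, let $F(\cB)$ be the set of their first entries.

\begin{lemma}\label{lm:probe}
Let $\cB$ be a closed set of configurations. Then $F(\cB)$ is closed in $L^2$. Suppose that it contains the box defined by $a_0$ and $w$, and that
\[
|a-a_0|+2|g_1|+2|g_2|\leqslant w.
\]
Then there are $(a,\ta,z)\in\cB$ and $\tg_1,\tg_2\in L^2$ such that $\Gamma_{a,g_j}=\Gamma_{\ta,\tg_j}$ for $j=1,2$.
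\end{lemma}

\begin{proof}
Closedness follows from Lemma~\ref{lm:comp}. The dampings
\[
a_N=a+2\RE\big(g_1\E^{2\iu Nx}+g_2\E^{4\iu Nx}\big)
\]
lie in the box and converge weakly to $a$. Choose $(a_N,\ta_N,z_N)\in\cB$. By Lemma~\ref{lm:comp}, along a subsequence $\ta_N\to\ta$ weakly and $z_N\to z$, with $(a,\ta,z)\in\cB$. We may also assume that $\ta_N\E^{-2j\iu Nx}\to\tg_j$ weakly for $j=1,2$. Now apply \eqref{limit} at the frequencies $N$ and $2N$, and use \eqref{inv}.
\end{proof}

\section{Rigidity near the endpoints}\label{sec5}

Our goal in this section is the following statement.

\begin{proposition}\label{pr:end}
For generic $a$, every partner $\ta$ has the following two properties for every $k\geqslant1$. The function $\tD$ takes both signs in $(0,1/k)$. There is $x\in(0,1/k)$ with $|\tD(x)|<(1+1/k)|D(x)|$.
\end{proposition}

We first solve a model problem on the half-line. A \emph{profile} is a real function $\Delta\in H^1_{\rm loc}[0,\infty)$ with $\Delta(0)=0$, extended evenly to $\R$. For $\zeta>0$ put
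\[
J_\zeta(\Delta)=\int_0^\infty\E^{-2\zeta y}\Big[\frac12\int_\R\big|\Delta'(|t+y|)-\Delta'(|t|)\big|^2\di t+4\zeta\Delta(y)^2\Big]\di y.
\]
By Fatou's lemma, $J_\zeta$ is lower semicontinuous under weak convergence in $H^1_{\rm loc}$. Splitting $\Delta'$ into its mean over $(0,R)$ and the remainder gives
\begin{equation}\label{poinc}
\begin{aligned}
R\int_0^R|\Delta'|^2\di y&\leqslant C\int_0^R\!\!\int_0^R|\Delta'(t)-\Delta'(y)|^2\di t\di y+\frac CR\int_0^R\Delta^2\di y\\
&\leqslant C'J_{1/R}(\Delta),
\end{aligned}
\end{equation}
with absolute constants. If $\Delta'$ decays rapidly, direct integration gives
\begin{align}
J_\zeta(\Delta)&=\frac1\zeta\int_0^\infty|\Delta'|^2\di y-\int_0^\infty\!\!\int_0^\infty\Delta'(t)\Delta'(y)\big(\E^{-\zeta|t-y|}-\E^{-\zeta(t+y)}\big)^2\di t\di y\nonumber\\
&=\frac1\zeta\int_0^\infty|\Delta'|^2\di y-8\zeta^2\int_0^\infty y\big(\Delta(y)-\Delta(\infty)\big)^2\di y+o(\zeta^2)\label{Jexp}
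\end{align}
as $\zeta\to0$. In the second line we used that the squared kernel, divided by $4\zeta^2$, is bounded by $\min(t,y)^2$ and tends to it.

Write $\widehat f(\xi)=\mathcal F[f](\xi)=\int_\R f(y)\E^{-\iu\xi y}\di y$. Fix an even function $\chi$ with $\chi(0)=1$ and $0\leqslant\widehat\chi\in C_c^\infty(-1,1)$. Put
\[
f_1(y)=\chi(y)\cos2y,\qquad f_2(y)=\chi(y)\cos4y,\qquad\Delta_0=f_1-f_2.
\]
The functions $\widehat f_1,\widehat f_2$ are non-negative, and their supports are disjoint and do not contain $0$. Hence $\Delta_0$ is a nonzero profile with zero integral, so it takes both signs on $(0,\infty)$.

\begin{lemma}\label{lm:model}
Let $\Delta$ be a profile with $J_\zeta(\Delta)\leqslant J_\zeta(\Delta_0)$ for all $\zeta>0$. Suppose that there are $\rho_\pm\in[-1,1]$ such that $\rho_\pm\widehat\Delta\geqslant\pm\widehat\Delta_0$ as distributions on $\R\setminus\{0\}$. Then $\Delta=\Delta_0$ or $\Delta=-\Delta_0$.
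\end{lemma}

\begin{proof}
By \eqref{poinc} and \eqref{Jexp}, $\Delta'\in L^2(0,\infty)$. The first term in the bracket defining $J_\zeta(\Delta)$ therefore tends to $2\int_0^\infty|\Delta'|^2$ as $y\to\infty$. Multiplying the assumed inequality by $\zeta$ and letting $\zeta\to0$, we get $\int_0^\infty|\Delta'|^2\leqslant\int_0^\infty|\Delta_0'|^2$. So $\widehat\Delta$ is a function away from $0$, and
\[
\int_{\xi\neq0}\xi^2|\widehat\Delta|^2\di\xi\leqslant\int_\R\xi^2\big(\widehat f_1^{\,2}+\widehat f_2^{\,2}\big)\di\xi.
\]
On the other hand, $\rho_+\widehat\Delta\geqslant\widehat f_1$ on the support of $\widehat f_1$, and $\rho_-\widehat\Delta\geqslant\widehat f_2$ on the support of $\widehat f_2$. Hence $|\rho_\pm|=1$ and $\widehat\Delta=\rho_+\widehat f_1+\rho_-\widehat f_2$ away from $0$. Since $\Delta'\in L^2$ and $\Delta(0)=0$, either $\Delta=\pm\Delta_0$ or $\Delta=\pm(f_1+f_2-2)$.

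In the second case \eqref{Jexp} gives
\[
J_\zeta(\Delta)-J_\zeta(\Delta_0)=-16\zeta^2\int_\R|y|f_1f_2\di y+o(\zeta^2).
\]
The Fourier transform of $|y|$ is $-2\xi^{-2}$ away from $0$. Thus
\[
\int_\R|y|f_1f_2\di y=-\frac1{2\pi^2}\iint\frac{\widehat f_1(\xi)\widehat f_2(\xi')}{(\xi-\xi')^2}\di\xi\di\xi'<0,
\]
and $J_\zeta(\Delta)>J_\zeta(\Delta_0)$ for small $\zeta$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:end}]
Fix $k$, and let $\cB$ be the set of configurations $(a,\ta,0)$ for which at least one of the two properties fails. This set is closed. We assume that $F(\cB)$ is thick and derive a contradiction.

\emph{Step 1: the perturbation.} Fix $\eta,\beta\in(0,1)$. Choose a box in $F(\cB)$, defined by $a_0$ and $w$, and put $\eps=w(0)/(2\max|\Delta_0'|+8)$. In Case~I choose it so high that $\eps\geqslant\eta^{-2}$. With $\chi_\beta(y)=\chi(\beta y)$, define
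\begin{align*}
a_\ell(x)&=a_0(x)+\eta\eps\Big[\Delta_0'\Big(\frac x\ell\Big)-\Delta_0'\Big(\frac{1-x}\ell\Big)\Big],\\
g_\ell(x)&=\eps\Big[\chi_\beta\Big(\frac x\ell\Big)-\chi_\beta\Big(\frac{1-x}\ell\Big)\Big].
\end{align*}
For small $\ell>0$ we have $|a_\ell-a_0|+4|g_\ell|\leqslant w$. Lemma~\ref{lm:probe} gives $(a_\ell,\ta_\ell,0)\in\cB$ and functions $\tg_\ell^{\,\pm}$ with
\begin{equation}\label{twoprobes}
\Gamma_{a_\ell,\pm g_\ell}=\Gamma_{\ta_\ell,\tg_\ell^{\,\pm}}.
\end{equation}
In Steps 2 and 3 we let $\ell\to0$ along a sequence, pass to subsequences freely, and drop the index $\ell$ from $A,D,E,G$. Since $a_\ell\to a_0$ in $L^2$, all the $a_\ell$ and $\ta_\ell$ lie in one compact set by Lemma~\ref{lm:comp}. So Lemma~\ref{lm:exp} applies to them uniformly.

\emph{Step 2: rescaling the partner.} Let $e_0=a_0(0)=a_0(1)$. Since $a_0$ is Lipschitz,
\[
\ell^{-1}D(\ell y)\to\eta\eps\Delta_0(y),\qquad\ell^{-1}E(\ell y)\to e_0y
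\]
locally uniformly, and $\omega_{a_0}(z)=\Odr(z^2)$. For any damping,
\[
\ell^{-2}I_a(\zeta/\ell)=\int_0^{1/\ell}\E^{-2\zeta y}\Big[\frac{\omega_a(\ell y)}\ell+4\zeta\,\frac{D(\ell y)^2+E(\ell y)^2}{\ell^2}\Big]\di y.
\]
The even $2$-periodic extensions of $E'$ and $D'$ are $1$-periodic and $1$-antiperiodic, respectively. Hence $\omega_a=\omega_{E'}+\omega_{D'}$, and for $f=E'$ or $f=D'$
\[
\frac{\omega_f(\ell y)}\ell=\frac12\int_{|t|<1/(2\ell)}|f(\ell(t+y))-f(\ell t)|^2\di t.
\]
For $a=a_\ell$ the bracket above is bounded by $C(1+y^2)$, and dominated convergence applies. Using \eqref{even} and \eqref{inv}, we obtain for every $\zeta>0$
\begin{equation}\label{Ibound}
\limsup_{\ell\to0}\ell^{-2}I_{\ta_\ell}(\zeta/\ell)\leqslant(\eta\eps)^2J_\zeta(\Delta_0)+4\zeta\int_0^\infty\E^{-2\zeta y}e_0^2y^2\di y+\frac c{\zeta^2},
\end{equation}
where $c=n$ in Case~I and $c=0$ in Case~II.

All terms on the left are non-negative. By the first inequality in \eqref{poinc}, the functions $\ell^{-1}\tD(\ell y)$ and $\ell^{-1}\tE(\ell y)$ are therefore bounded in $H^1(0,R)$ for every $R$. We may assume that they converge weakly in $H^1_{\rm loc}$, and so locally uniformly. Call the first limit $\eta\eps\Delta$. The second limit is $e_0y$. Indeed, \eqref{odd} and \eqref{inv} give
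\[
\int_0^{1/\ell}\E^{-2\zeta y}\,\frac{\tE(\ell y)-E(\ell y)}\ell\di y=\Odr(\ell^{1/2}).
\]
Since \eqref{Ibound} holds for all $\zeta$, it controls the tails, so the limit has the Laplace transform of $e_0y$. Applying Fatou's lemma in \eqref{Ibound}, we find in both cases that
\begin{equation}\label{Jbound}
J_\zeta(\Delta)\leqslant J_\zeta(\Delta_0)+n\eta^2\zeta^{-2},\qquad\zeta>0.
\end{equation}
The definition of $\cB$ implies that
\begin{equation}\label{alt}
\Delta\text{ does not change sign},\quad\text{or}\quad|\Delta|\geqslant(1+1/k)|\Delta_0|\text{ everywhere}.
\end{equation}

\emph{Step 3: rescaling the oscillation.} Fix a sign in \eqref{twoprobes} and write $\tg=\tg_\ell^{\,\pm}$. By Lemma~\ref{lm:corr},
\[
\|\tg\|^2=\|g_\ell\|^2=\eps^2\ell\big(\|\chi_\beta\|_{L^2(\R)}^2+o(1)\big).
\]
So the functions $\eps^{-1}\tG(\ell y)$, cut off at $|y|=1/(2\ell)$, converge weakly in $L^2(\R)$ to some $H$ with $\|H\|_{L^2(\R)}\leqslant\|\chi_\beta\|_{L^2(\R)}$. The uniformly bounded functions
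\[
\varphi_\ell(y)=\frac1{\eps^2\ell}\int_0^1\tG(x+\ell y)\overline{\tG(x)}\di x
\]
converge weak-$*$ in $L^\infty(\R)$ to some $\varphi$, and $\varphi(-y)=\overline{\varphi(y)}$. For $\psi\in C_c^\infty(\R)$,
\[
\iint\varphi_\ell(y-y')\psi(y)\overline{\psi(y')}\di y\di y'
=\int_{|t|<1/(2\ell)}\Big|\int\frac{\tG(\ell(t+y))}\eps\,\psi(y)\di y\Big|^2\di t.
\]
By Fatou's lemma, $\varphi$ minus the autocorrelation of $H$ is positive definite. The Bochner--Schwartz theorem then gives
\begin{equation}\label{pos}
\widehat\varphi\geqslant|\widehat H|^2.
\end{equation}

Next we use $k_\pm=\widetilde k_\pm$ at $z=\ell y$, with $y>0$ bounded. There $B_\pm=\Odr(\ell)$ and $r_\pm=\Odr(\ell^2)$, for both dampings. We have $g_\ell^*=-g_\ell$ and $\tg^{\,*}(\ell y)=-\overline{\tG(-\ell y)}$. So the identity for $k_-+k_+$ yields in the limit
\[
H(-y)=\overline{H(y)}.
\]
In other words, $\eps^{-1}\tg^{\,*}(\ell y)$ converges weakly to $-H(y)$. Since $|\tA(x+z)-\tA(x)|\leqslant C\sqrt z$, formula \eqref{kpm} also gives
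\[
\frac{\widetilde k_--\widetilde k_+}{2\eps^2\ell}(\ell y)=\varphi_\ell(y)-\frac{\tg\sinh2\tA+\tg^{\,*}\sinh2\tA_*}{\eps^2\ell}(\ell y)+\Odr(\ell).
\]
By Step 2, the right side converges weakly to $\varphi-4\eta H\Delta$. The same expression for $a_\ell$ and $\pm g_\ell$ converges to $\chi_\beta*\chi_\beta\mp4\eta\chi_\beta\Delta_0$. The two limits agree for $y>0$, and hence on $\R$, because both are conjugated under $y\mapsto-y$. By \eqref{Jbound} and \eqref{poinc}, $\int_0^R|\Delta'|^2\leqslant CR$ for $R\geqslant1$. Thus
\begin{equation}\label{growth}
|\Delta(y)|\leqslant C(1+|y|),
\end{equation}
with $C$ independent of $\eta$ and $\beta$, and we may take Fourier transforms. Write $H_\pm$ for the limits corresponding to the two signs. Then \eqref{pos} becomes
\begin{equation}\label{key}
|\widehat H_\pm|^2\leqslant\widehat\chi_\beta^{\,2}+4\eta\,\mathcal F\big[H_\pm\Delta\mp\chi_\beta\Delta_0\big]
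\end{equation}
in the sense of distributions.

\emph{Step 4: two more limits.} The profiles obtained above are bounded in $H^1_{\rm loc}$, uniformly in $\eta$ and $\beta$. Properties \eqref{alt} and \eqref{growth} survive locally uniform limits. First let $\eta\to0$ with $\beta$ fixed. Along a sequence, $\Delta$ converges weakly in $H^1_{\rm loc}$, $H_\pm$ converge weakly in $L^2(\R)$, and $H_\pm\Delta$ converge as tempered distributions. We keep the same letters for the limits. From \eqref{Jbound} we get $J_\zeta(\Delta)\leqslant J_\zeta(\Delta_0)$. From \eqref{key} we get
\[
|\widehat H_\pm|\leqslant\widehat\chi_\beta,\qquad\mathcal F\big[H_\pm\Delta\mp\chi_\beta\Delta_0\big]\geqslant0\quad\text{on }\{|\xi|>\beta\}.
\]
For the second inequality we divided \eqref{key} by $4\eta$ on that set, where $\widehat\chi_\beta=0$, before taking the limit. The first inequality gives $|H_\pm|\leqslant\chi(0)=1$ and $|H_\pm'|\leqslant\beta$. Also $H_\pm(0)$ is real.

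Now let $\beta\to0$. Along a sequence, $H_\pm$ converge locally uniformly to constants $\rho_\pm\in[-1,1]$, while $\chi_\beta\to1$. The limiting profile satisfies all the assumptions of Lemma~\ref{lm:model}, so it equals $\pm\Delta_0$. It also satisfies \eqref{alt}, which is impossible.
\end{proof}

\section{Recovery of the damping}\label{sec6}

We now pass from the endpoints to the interior. We say that a configuration $(a,\ta,z)$ \emph{admits} a real function $g\in L^2$ if there is $h\in L^2$ such that
\begin{align}
&\E^{\pm2\tA}h+\E^{\pm2\tA_*}h^*=\E^{\pm2A}g+\E^{\pm2A_*}g^*\quad\text{for both signs},\label{lin}\\
&|\Theta_{a,z}(g)-\Theta_{\ta,z}(h)|\leqslant\big(\|g\|^2-\|h\|^2\big)\max W_{\ta,z}.\label{quad}
\end{align}
Note that \eqref{quad} implies $\|h\|\leqslant\|g\|$.

\begin{lemma}\label{lm:admit}
For generic $a$, every configuration with first entry $a$ admits every real $g\in L^2$.
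\end{lemma}

\begin{proof}
We begin with a closure property. Let $(a_j,\ta_j,z_j)\to(a,\ta,z)$, and let $g_j\to g$ in $L^2$. Suppose that a bounded sequence $h_j$ satisfies the corresponding relations \eqref{lin}, \eqref{quad} up to errors tending to zero, in $L^2$ and in $\R$ respectively. We claim that $(a,\ta,z)$ admits $g$.

We may assume that $h_j\to h$ weakly, and then \eqref{lin} holds. Write $h_j=h+h_j'$. Translations are strongly continuous and the weights converge uniformly. So the cross terms vanish in the limit:
\[
\Theta_{\ta_j,z_j}(h_j)=\Theta_{\ta,z}(h)+\Theta_{\ta_j,z_j}(h_j')+o(1),\qquad\|h_j\|^2=\|h\|^2+\|h_j'\|^2+o(1).
\]
Since $|\Theta_{\ta_j,z_j}(h_j')|\leqslant\|h_j'\|^2\max W_{\ta_j,z_j}$, inequality \eqref{quad} follows. This proves the claim.

It is therefore enough to consider a countable dense set of bounded functions $g$. For each of them, the configurations that do not admit $g$ form an open set. This is a countable union of closed sets $\cB$. Suppose that one of the sets $F(\cB)$ contains a box, with centre $a$. For small $\eps>0$, Lemma~\ref{lm:probe} gives $(a,\ta_\eps,z_\eps)\in\cB$ and $h_\eps$ with $\Gamma_{a,\eps g}=\Gamma_{\ta_\eps,\eps h_\eps}$. By Lemma~\ref{lm:corr} and \eqref{kpm}, $\|h_\eps\|=\|g\|$, and \eqref{lin}, \eqref{quad} hold up to errors $\Odr(\eps)$. By Lemma~\ref{lm:comp}, these configurations converge along a sequence $\eps\to0$ to an element of $\cB$. That element admits $g$, a contradiction.
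\end{proof}

\begin{proposition}\label{pr:a}
For generic $a$, every partner of $a$ equals $a$ or $a^*$.
\end{proposition}

\begin{proof}
For generic $a$ we have $D\neq0$ almost everywhere. Indeed, the set of $a$ for which $\{D=0\}$ has measure at least $1/k$ is closed. It contains no box, because adding $t(1-2x)$ to $a$ adds $tx(1-x)$ to $D$, and different values of $t$ give disjoint zero sets in $(0,1)$. Let $a$ have this property and those of Proposition~\ref{pr:end} and Lemma~\ref{lm:admit}. Let $\ta$ be a partner of $a$.

\emph{Step 1: a pointwise inequality.} Identify $g\in L^2$ with the vector function $\vec g=(g,g^*)$ on $(0,1/2)$, which has the same norm. Then \eqref{lin} implies
\[
\tM\vec h=M\vec g,\qquad M=\begin{pmatrix}\E^{2A}&\E^{2A_*}\\ \E^{-2A}&\E^{-2A_*}\end{pmatrix}.
\]
Use the configuration $(a,\ta,0)$ and $\vec g=v\mathbf 1_S$, where $v\in\R^2$ and $S$ is an interval of length $|S|$. For $\xi\in\R^2$,
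\[
\Big|\int_S(M^t\xi)\cdot v\di x\Big|=\Big|\int_S(\tM^t\xi)\cdot\vec h\di x\Big|\leqslant\Big(\int_S|\tM^t\xi|^2\di x\Big)^{1/2}|v|\,|S|^{1/2}.
\]
Shrinking $S$ to a point gives $|M^t\xi|\leqslant|\tM^t\xi|$ on $[0,1/2]$. For the two coordinate vectors this reads $\E^{\pm4E}\cosh4D\leqslant\E^{\pm4\tE}\cosh4\tD$. Hence
\begin{equation}\label{ineq}
|D|\leqslant|\tD|,\qquad|E-\tE|\leqslant\tfrac14\ln\cosh4\tD\leqslant2\tD^2.
\end{equation}
In particular, $(a,\ta,z)$ is a configuration for every zero $z\in[0,1/2]$ of $\tD$. The open set $\Omega=\{x\in(0,1/2):\tD(x)\neq0\}$ has full measure. On $\Omega$ the matrix
\[
T=\tM^{-1}M=\frac1{\sinh4\tD}\begin{pmatrix}\sinh2(A-\tA_*)&\sinh2(A_*-\tA_*)\\ \sinh2(\tA-A)&\sinh2(\tA-A_*)\end{pmatrix}
\]
is continuous and has norm at most one. The function $h$ in \eqref{lin} is thus unique, $\vec h=T\vec g$, and it is real.

\emph{Step 2: the starting point.} By Proposition~\ref{pr:end} and \eqref{ineq}, there are $x_j\in\Omega$ with $x_j\to0$ and $|D(x_j)/\tD(x_j)|\to1$. Passing to a subsequence, and replacing $\ta$ by the partner $\ta^*$ if necessary, we may assume that $D(x_j)/\tD(x_j)\to1$. By \eqref{ineq}, both $A-\tA$ and $A_*-\tA_*$ are then $o(|\tD|)$ at $x_j$. Hence $T(x_j)\to I$.

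\emph{Step 3: propagation.} Let $z\in(0,1/2)$ be a zero of $\tD$. Both sides of \eqref{quad}, without the absolute value, are real quadratic forms in $g$. Call them $Q$ and $Q_+$. Since $|Q|\leqslant Q_+$, the associated symmetric bilinear forms satisfy
\[
|Q(g_1,g_2)|\leqslant Q_+(g_1)^{1/2}Q_+(g_2)^{1/2}.
\]
Let $x,x+z\in\Omega$ and $v,v'\in\R^2$, and take
\[
\vec g_1=\delta^{-1/2}v\mathbf 1_{(x,x+\delta)},\qquad\vec g_2=\delta^{-1/2}v'\mathbf 1_{(x+z,x+z+\delta)}.
\]
Modulo $1$, a point of $\{x,1-x\}$ and a point of $\{x+z,1-x-z\}$ differ by $\pm z$ only for the pairs $(x,x+z)$ and $(1-x,1-x-z)$. Put
\[
\mathbf W(x)=\operatorname{diag}\big(W_{a,z}(x),\,W_{a,z}(1-x-z)\big),
\]
and define $\widetilde{\mathbf W}$ in the same way from $\ta$. Letting $\delta\to0$, we obtain
\begin{equation}\label{prop}
\Big|v\cdot\big(\mathbf W(x)-T(x)^t\,\widetilde{\mathbf W}(x)\,T(x+z)\big)v'\Big|\leqslant C\big(|v|^2-|T(x)v|^2\big)^{1/2}|v'|,
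\end{equation}
with $C$ independent of $x$.

Since $\Omega$ has full measure and $T$ is continuous on it, we can move the points $x_j$ slightly so that $T(x_j)\to I$ still holds and $x_j+mz\in\Omega$ for all integers $m\geqslant0$ with $x_j+mz<1/2$. Suppose that $T(x_j+mz)\to I$ and $x_0=(m+1)z<1/2$. By \eqref{prop}, $T(x_j+x_0)$ converges to $\widetilde{\mathbf W}(mz)^{-1}\mathbf W(mz)$. This is a diagonal matrix with positive entries $t_1,t_2$. From $\tM T=M$ we get
\[
t_1\E^{\pm2\tA(x_0)}=\E^{\pm2A(x_0)},\qquad t_2\E^{\pm2\tA_*(x_0)}=\E^{\pm2A_*(x_0)}
\]
for both signs. Hence $t_1=t_2=1$, so $T(x_j+x_0)\to I$, and $A=\tA$, $A_*=\tA_*$ at $x_0$. By induction these equalities hold at every multiple of $z$ in $(0,1/2)$.

By Proposition~\ref{pr:end}, the zero $z$ can be taken arbitrarily small. Thus $A=\tA$ and $A_*=\tA_*$ on $[0,1/2]$, that is, $a=\ta$.
\end{proof}

\section{Recovery of the potential}\label{sec7}

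It remains to deal with the potential and to assemble the results.

\begin{lemma}\label{lm:b}
For generic $a$ the following holds. If $b,\tb\in\cP_n$, and $(a,b)$ and $(a,\tb)$ have the same spectrum, then $b=\tb$.
\end{lemma}

\begin{proof}
Let $F$ be the set of $a$ for which there are such $b,\tb$ with $\max|b-\tb|\geqslant1/k$. It is closed by \eqref{inv} and the compactness of $\cP_n$. Suppose that it contains a box with centre $a$. Let $g=\eps\E^{\iu\pi/4}$ with small $\eps>0$, and let $a_N=a+2\RE(g\E^{2\iu Nx})$. Choose potentials $b_N,\tb_N$ for $a_N$ as in the definition of $F$, and put $f_N=b_N-\tb_N$. By \eqref{inv}, $\la f_N\ra=0$.

Let $s_N$ solve \eqref{eq} for $(a_N,b_N)$ with $s_N(0)=0$, $s_N'(0)=1$. Let $t_N$ solve it for $(a_N,\tb_N)$ with $t_N(1)=0$, $t_N'(1)=1$. Green's identity gives
\[
\int_0^1f_Ns_Nt_N\di x=\gamma_{a_N,b_N}-\gamma_{a_N,\tb_N}=0.
\]
Put $\lambda=\mu+\iu N$, multiply by $4\lambda^2$, and use \eqref{sys} and \eqref{demod} for both solutions. Along a subsequence $f_N\to f_\eps$ uniformly. The terms containing $\E^{\pm2\iu Nx}$ vanish in the limit, and we obtain
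\[
\int_0^1f_\eps\,(u_1\tu_2+u_2\tu_1)\di x=0.
\]
Here $u$ and $\tu$ solve \eqref{zs} with $u(0)=\tu(1)=(1,-1)$. The primitive $\Phi_\eps(x)=\int_0^xf_\eps\di t$ vanishes at both endpoints, and
\[
(u_1\tu_2+u_2\tu_1)'=2(gu_2\tu_2-\overline gu_1\tu_1).
\]
Integrate by parts, divide by $\eps$, and let $\eps\to0$. Along a sequence $f_\eps\to f$ uniformly, and $\max|f|\geqslant1/k$. With $\Phi$ the primitive of $f$ and $\alpha=\la a\ra$, we get for all $\mu$
\[
\int_0^1\Phi(x)\Big(\E^{\iu\pi/4}\E^{\mu(1-2x)+\alpha-2A(x)}-\E^{-\iu\pi/4}\E^{\mu(2x-1)-\alpha+2A(x)}\Big)\di x=0.
\]
By uniqueness for the Fourier transform,
\[
\iu\,\Phi(x)\E^{\alpha-2A(x)}=\Phi(1-x)\E^{2A(1-x)-\alpha}.
\]
Since $\Phi$ is real, it vanishes. Thus $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
By Lemma~\ref{lm:box}, there is a dense $G_\delta$ set $\mathcal G\subset X$ on which the conclusions of Proposition~\ref{pr:a} and Lemma~\ref{lm:b} hold for all $n$. Let $a\in\mathcal G$, let $\ta,b,\tb$ be as in the theorem under consideration, and choose $n$ with $b,\tb\in\cP_n$. By Proposition~\ref{pr:a}, $\ta=a$ or $\ta=a^*$. In the first case Lemma~\ref{lm:b} gives $\tb=b$. In the second, $(a,\tb^*)$ has the same spectrum as $(a,b)$, so $\tb^*=b$.
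\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) is the case $\tb=b$ of the theorems. The proof of Lemma~\ref{lm:comp}, with all potentials equal to $b$, shows the following. If $a_j\to a$ in $L^2$ and $\ta_j\in\Iso_b(a_j)$, then a subsequence of $\ta_j$ converges in $L^2$ to an element of $\Iso_b(a)$. This proves (2) and the openness in (3). The set in (3) contains $\mathcal G$, so it is dense.
\end{proof}

\end{document}
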